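\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Bounds for Nonclairvoyant Speed Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider scheduling jobs of unknown size on a processor that draws
power $s^\alpha$ at speed $s$, with the objective of total flow time plus
energy. The best deterministic competitive ratio was known to lie between
roughly $\alpha^{1/3}$ and $O(\alpha^2/\log\alpha)$. We show that it is
$\Theta((\alpha/\log\alpha)^{2/3})$, and that the same bound holds when
jobs have integer weights.

We also show that Shortest Elapsed Time First, run at a power equal to the
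number of unfinished jobs, is $O(\alpha/\log\alpha)$-competitive. This
answers a question of Chan, Edmonds, Lam, Lee, Marchetti-Spaccamela and
Pruhs. Both upper bounds compare the online speed with the maximal
function of the optimal speed.
\end{abstract}

\section{Introduction}

The subject of this paper is the following online problem, introduced
in~\cite{CELLMP09}.

\medskip\noindent
{\bf Definition of Nonclairvoyant Speed Scaling:}
Finitely many jobs arrive over time at one processor. Job $j$ has a
release time $r_j\ge0$ and a size $p_j>0$. The scheduler learns of the job
at time $r_j$, but learns $p_j$ only when the job finishes. At each time
it chooses a speed $s\ge 0$, which draws power $s^\alpha$, and divides
this speed among the released jobs. Preemption is free. The flow time of a
job is its completion time minus its release time. The cost of a schedule
is the total flow time plus the energy, which is the integral of the
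power.

\medskip
We assume $\alpha\ge2$ throughout, and all constants hidden in asymptotic
notation are absolute.

If sizes are revealed on arrival, there is a $2$-competitive algorithm for
every $\alpha$~\cite{AWT09}. Without this information the ratio must grow
with $\alpha$. Chan et al.~\cite{CELLMP09} proved a deterministic lower
bound of $\Omega(\alpha^{1/3-\delta})$ for every fixed $\delta>0$. They
also showed that Latest Arrival Processor Sharing (LAPS) is
$O(\alpha^3)$-competitive, and later improved this to $2\alpha^2/\ln\alpha$
for $\alpha>3$~\cite{CELLMP11}. To our knowledge these are the best
published bounds. The paper~\cite{CELLMP09} also asks for an analysis of
the most obvious algorithm, Shortest Elapsed Time First (SETF) with the
power governed by the number of unfinished jobs.

\medskip\noindent
{\bf Our Contribution.}
We show that the optimal deterministic competitive ratio is
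\[
\Theta\big((\alpha/\log\alpha)^{2/3}\big),
\]
which improves both the upper and the lower bound. The result extends to
weighted flow time with integer weights, where the previous upper bound
was $8\alpha^2$~\cite{CLL10}. We also show that SETF is
$O(\alpha/\log\alpha)$-competitive.

An algorithm whose power equals its number of jobs is faster than the
optimum whenever that number is much larger than the optimal power. The
difficulty is that the optimum may have got ahead during an earlier burst
of speed. We therefore replace its speed at time $t$ by its largest
average speed over an interval ending at $t$. This increases its energy by
at most a factor of $4$, and it lets us compare the two schedules at each
time separately, with a speed advantage of $\eps=\Theta(\log\alpha/\alpha)$.
For SETF this gives the ratio $O(1/\eps)$. To reach $O(\eps^{-2/3})$, we
modify multilevel feedback so that it sometimes passes over a short queue
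in order to test whether the jobs in the next queue are nearly finished.

\paragraph{Roadmap:}
Section~\ref{sec:related} reviews earlier work and the ideas that we take
from it. Section~\ref{sec:setf} proves the comparison lemma and analyzes
SETF. Section~\ref{sec:probe} gives the optimal algorithm, and
Section~\ref{sec:weights} extends it to weights. Section~\ref{sec:lower}
proves the matching lower bound.

\subsection{Related Work}
\label{sec:related}

Algorithmic speed scaling began with~\cite{YDS95}, and the objective of
flow time plus energy is due to~\cite{AF07}. Clairvoyant algorithms for it
were analyzed with potential functions in~\cite{BPS09,BCP09,AWT09}. On
unrelated machines with weights, the clairvoyant ratio is
$\Theta(\alpha/\log\alpha)$~\cite{DH14}. The nonclairvoyant algorithms
of~\cite{CELLMP09,CELLMP11,CLL10} are based on LAPS~\cite{EP12}, as is the
$O(\alpha^2)$-competitive algorithm of~\cite{IKMP14} for unrelated
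machines. An inequality of Hardy and Littlewood was used earlier in speed
scaling by~\cite{BKP07}, to bound the energy of an algorithm for jobs with
deadlines.

For $n$ jobs on a processor of fixed speed, \cite{MPT94} proved
nonclairvoyant lower bounds of $\Omega(n^{1/3})$ for deterministic
algorithms and $\Omega(\log n)$ for randomized ones. The latter is
tight~\cite{BL04}. With speed $1+\eps$, SETF is
$(1+1/\eps)$-competitive~\cite{KP00}. We follow that proof in looking back
to the last time at which no job was below a given amount of attained
work.

The work closest to ours in technique is by Bruchhold, Eberle, Lindermayr
and Skutella~\cite{BELS26}. They show that the deterministic ratio at
fixed speed is $\Theta(n^{\sqrt2-1})$, and that it is $n^{2/5}$ up to a
logarithmic factor if $n$ is known. Three devices that we use appear in
their Capped Round Robin algorithm and its analysis: charging shared
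processing in release order, bounding the remaining work below a cutoff,
and running a large group for a limited amount of work before moving a
small waiting group into it. Their groups are indexed by cardinality, with
parameters set from a global estimate of the optimum. We need a bound
independent of $n$, so our queues are indexed by attained work and all our
rules are local.

Our lower bound follows the two-stage scheme of~\cite{MPT94}, which was
adapted to energy in~\cite{CELLMP09}. Its first stage creates $k$
unfinished jobs at offline cost $O(k^{3/2})$. This is the trade-off that
corresponds to the exponent $2/5$ in~\cite{BELS26}, and we claim no
novelty for it at fixed speed.

\section{Speed Scaling with Shortest Elapsed Time First}
\label{sec:setf}

Both of our algorithms produce schedules of the following form, which we
call \emph{balanced}. A job is \emph{present} from its release until it is
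\emph{deleted}, which happens when it finishes or later. If $n(t)$ jobs
are present, then the speed is $s(t)=n(t)^{1/\alpha}$, and all of it is
spent on unfinished jobs. A balanced schedule costs at most $2\int n$.
This integral is finite, because the speed is at least $1$ whenever a job
is present. We write $q_j(t)$ for the work that job $j$ has received by
time $t$, and $w(a,b)=\int_a^b s$.

Fix any offline schedule of finite cost $\OPT$, and call it the
\emph{reference schedule}. Let $n^*(t)$ be its number of released
unfinished jobs and $s^*(t)$ its speed, with $s^*=0$ at negative times.
Define
\[
\sigma(t)=\sup_{u<t}\frac1{t-u}\int_u^t s^*,
\qquad
m(t)=n^*(t)+\sigma(t)^\alpha .
\]
The one-sided maximal inequality of Hardy and Littlewood~\cite{HL30}
states that $\int\sigma^\alpha\le(\frac{\alpha}{\alpha-1})^\alpha\int(s^*)^\alpha$
for every nonnegative measurable $s^*$ and every $\alpha>1$. This is the
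only outside result that our proofs use. For $\alpha\ge2$ the constant is
at most $4$, so
\begin{equation}\label{eq:m}
\int m\le 4\,\OPT .
\end{equation}
Our speed advantage is $\eps=1-\alpha^{-1/(2\alpha)}$, which satisfies
\begin{equation}\label{eq:eps}
\frac{\ln\alpha}{4\alpha}\le\eps\le\frac{\ln\alpha}{2\alpha}.
\end{equation}
In statements about a single time $t$, we ignore the null set of times at
which $m(t)=\infty$ or at which a job is released, deleted, or moved
between queues.

The next lemma bounds how far a balanced schedule can be behind, and for
how long it can keep many jobs.

\begin{lemma}\label{lem:compare}
Consider a balanced schedule and a time $t$ with $n(t)>0$. There is a set
$E$ of at most $m(t)$ jobs, all released by time $t$, with the following
property. For $a\le t$, let $J$ be the set of jobs released in $[a,t]$,
let $V$ be the work done during $[a,t]$ on jobs outside $J$, and let
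\[
B=V+\sum_{j\in J\cap E}q_j(t).
\]
Then:
\begin{enumerate}
\item[(i)] $\sum_{j\in J\setminus E}\,(p_j-q_j(t))\le B$.
\item[(ii)] If $b\in[a,t]$ and $n(u)\ge\sqrt\alpha\,m(t)$ for almost all
$u\in[b,t]$, then $\eps\,w(b,t)\le B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(t)$. Let $t_0\le t$ be the least time such that
$n>\sigma^\alpha$ almost everywhere on $[t_0,t]$. The set of present jobs
changes only finitely often, and just before $t_0$ it has at most
$\sigma^\alpha$ members. Let $E$ consist of these jobs and of the $n^*(t)$
jobs that are unfinished in the reference schedule at time $t$.

Put $a'=\max\{a,t_0\}$, and let $J'$ be the set of jobs in $J\setminus E$
released at or after $a'$. The other jobs of $J\setminus E$ were deleted
before $t_0$. Hence
\[
w(a',t)\le B+\sum_{j\in J'}q_j(t).
\]
The reference schedule processes all of $J'$ within $[a',t]$, so
$\sum_{j\in J'}p_j\le\sigma\cdot(t-a')$. Adding the two inequalities gives
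\begin{equation}\label{eq:balance}
\int_{a'}^t\big(s(u)-\sigma\big)\,du+\sum_{j\in J\setminus E}\big(p_j-q_j(t)\big)\le B .
\end{equation}
The integrand is nonnegative by the choice of $t_0$, which proves (i).

For (ii), note that $m(t)>0$: some job has been released, and either the
reference schedule has not finished it or $\sigma>0$. So the hypothesis
implies $b\ge t_0$, and thus $b\ge a'$. On $[b,t]$ we have
$\sigma^\alpha\le n/\sqrt\alpha$, that is, $s-\sigma\ge\eps s$. Now (ii)
follows from~\eqref{eq:balance}.
\end{proof}

\noindent
{\bf Description of SETF:}
Delete each job when it finishes. Run at speed $n(t)^{1/\alpha}$, and
share the processor equally among the present jobs that have received the
least work.

\begin{theorem}\label{thm:setf}
SETF is $(256\,\alpha/\ln\alpha)$-competitive for flow time plus energy.
\end{theorem}

\begin{proof}
Fix a time $t$ with $n=n(t)>2\sqrt\alpha\,m(t)$, and let $E$ be given by
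Lemma~\ref{lem:compare}. Order the present jobs by release time, and let
$b$ be the release time of job number $\lceil n/2\rceil$. Call this job
and the later ones \emph{recent}. There are at least $n/2$ recent jobs,
each has received some work, and at least $n/2$ jobs are present
throughout $[b,t]$.

For $i\in\mathbb Z$, let $y_i$ be the number of recent jobs with
$2^{i-1}\le q_j(t)<2^i$. If $y_i>0$, let $a_i$ be the least time such that
at every time in $[a_i,t]$ some present job has received less than $2^i$
work. During $[a_i,t]$, SETF does not process any job released before
$a_i$, and it does not take any job beyond $2^i$. The $y_i$ jobs received
all their work in $[\max\{a_i,b\},t]$. So Lemma~\ref{lem:compare}(ii), with
$a=a_i$ and $V=0$, gives
\[
\eps\,y_i\,2^{i-1}\le\sum_{j\in E:\ r_j\ge a_i}q_j(t).
\]
Divide by $2^i$ and sum over $i$. A job $j\in E$ occurs only when
$2^i\ge q_j(t)$, so it contributes at most $2$ in total. Hence
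$\eps n/4\le2m(t)$.

By~\eqref{eq:eps}, it follows that
$n(t)\le\max\{2\sqrt\alpha,8/\eps\}\,m(t)\le(32\alpha/\ln\alpha)\,m(t)$ for
almost all $t$. The cost is $2\int n$, so~\eqref{eq:m} completes the
proof.
\end{proof}

\section{Multilevel Feedback with Probing}
\label{sec:probe}

In this section we give an $O(\eps^{-2/3})$-competitive algorithm.
Theorem~\ref{thm:setf} covers bounded $\alpha$, so assume $\alpha\ge32$.
Set
\[
\eta=(2^{-26}\eps)^{1/3}.
\]
Then $\eta\le1/64$. Moreover
$\eta^2\ge2^{-18}\eps\ge2^{-20}/\alpha\ge2^{-\alpha}$, so
\begin{equation}\label{eq:eta}
\eta^{2/\alpha}\ge 1/2 .
\end{equation}
In words, changing the number of jobs by a factor of $\eta^2$ changes the
speed by a factor of at most $2$.

\medskip\noindent
{\bf Intuition:}
Suppose that speeds are close to $1$, that we hold $k$ jobs with attained
work about $x$, and that the optimum has at most $\eta^2k$ jobs. Under
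SETF, Lemma~\ref{lem:compare} says that these jobs can be kept waiting for
time about $\eta^2kx/\eps$, at a cost of $\eta^2k^2x/\eps$. An adversary
can assemble such a group cheaply by releasing one job at a time. Our
algorithm prevents this. Jobs may join the group only after sharing the
processor with about $\eta k$ others, or after the group itself has been
run. Either way, assembling the group will cost the optimum about
$\eta k^2x$. We run the group for only $\eta^2kx$ work at a time, so the
bound on the waiting time survives. The ratio becomes
$1/\eta^2+\eta/\eps$, which explains the choice of $\eta$.

\subsection{The Algorithm}

The present jobs are kept in queues $Q_i$, $i\in\mathbb Z$, and
$K_i=|Q_i|$. The speed is $n(t)^{1/\alpha}$. We use the following terms.
\begin{itemize}
\item A job in $Q_i$ is \emph{early} if $q_j<2^{i-1}$.
\item The queue $Q_i$ is \emph{small} if $K_i\le\eta K_{i+1}$.
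\item An \emph{$i$-epoch} is a maximal period during which some job is in
$Q_i$ or in a lower queue. The counter $D_i$ is the work done on $Q_{i+1}$
so far in the current $i$-epoch.
\item To \emph{run} $Q_i$ means the following. If $Q_i$ contains a
finished job, delete \emph{one} such job. Otherwise, if some of its jobs
have $q_j=2^i$, \emph{promote} all of these to $Q_{i+1}$. Otherwise, let
the jobs of $Q_i$ \emph{share} the processor equally.
\end{itemize}

\noindent
{\bf Description of the Probing Algorithm:}
Let $Q_\ell$ be the lowest nonempty queue. Follow the first of these rules
that applies.
\begin{enumerate}
\item \emph{Serve.} If $Q_\ell$ is not small, or if $Q_{\ell+1}$ is small,
run $Q_\ell$.
\item \emph{Top up.} If $Q_\ell$ contains early jobs, take the one of
least index. Delete it if it is finished, and otherwise give it the whole
processor.
\item \emph{Flush.} If $D_\ell\ge\eta^2\,2^\ell K_{\ell+1}$, move all jobs
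of $Q_\ell$ to $Q_{\ell+1}$.
\item \emph{Probe.} Run $Q_{\ell+1}$.
\end{enumerate}

Deletions, promotions and flushes take no time, and the rules are
evaluated again after each of them. A finished job may therefore remain
present for a while. Releases are handled after all other steps at the
same instant. In particular, a flush ends the $\ell$-epoch.

Jobs released at the same instant start below all other jobs. Initially
they share the processor, and they are in $Q_i$ while their common
attained work lies in $(2^{i-1},2^i]$. This is exactly what Rule~1
prescribes until one of them finishes or they come next to another
nonempty queue. Outside these initial stretches there are only finitely
many deletions and moves, since jobs move only upwards and, by
Lemma~\ref{lem:structure}(a) below, only boundedly far. So the schedule is
well defined, and it is balanced.

\subsection{The Analysis}

Lemma~\ref{lem:structure} records the invariants of the algorithm.
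Lemma~\ref{lem:sharing} bounds the flow time of jobs while they share the
processor. Lemma~\ref{lem:climbs} shows that this flow time pays for the
growth of the queues, and Lemma~\ref{lem:waiting} bounds the total flow
time in terms of that growth. Write $L_i=K_{i+1}+K_{i+2}$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item[(a)] Every job in $Q_i$ has $2^{i-2}\le q_j\le2^i$.
\item[(b)] During an $i$-epoch, all jobs in $Q_i$ or below were released
in the epoch, and the queues above $Q_{i+2}$ do not change. Jobs released
in the epoch have $q_j\le2^{i+1}$. The work done in the epoch on jobs
released before it is at most $D_i$.
\item[(c)] During an $i$-epoch, $L_i$ decreases only in steps of one, and
$K_{i+1}\ge K_i/\eta$ holds just before each such step.
\item[(d)] During an $i$-epoch, $D_i\le2\eta^2\,2^iL_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A job promoted into $Q_i$ has $q_j=2^{i-1}$. A job flushed into $Q_i$ was
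not early in $Q_{i-1}$, so it has $q_j\ge2^{i-2}$. No rule processes a job
of $Q_i$ beyond $2^i$. This proves (a).

During an $i$-epoch we have $\ell\le i$. So no queue above $Q_{i+1}$ is
processed or loses a job, and $Q_{i+1}$ is processed or loses jobs only in
a probe with $\ell=i$. Since jobs never move down, (b) follows. A
promotion from $Q_{i+1}$ preserves $L_i$. Thus $L_i$ decreases only when
such a probe deletes a job, and then $Q_i$ is small. This proves (c).

Before the first such probe, $D_i=0$. A probe requires
$D_i<\eta^22^iK_{i+1}$ and $K_{i+1}\ge1/\eta$. So during and just after it
we have $D_i\le\eta^22^i(L_i+1)$ and $L_i\ge1$. No other step increases
$D_i$ or decreases $L_i$, which proves (d).
\end{proof}

Let $c(t)$ be the size of the queue that shares the processor at time $t$.
Set $c(t)=0$ during top-ups and when no job is present.

\begin{lemma}\label{lem:sharing}
$\int c\le96\int(m+\eta^2n)$.
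\end{lemma}

\begin{proof}
We charge in release order, as in~\cite{BELS26}. Let $\preceq$ order the
jobs by release time, with ties broken by index. Let $\rho_j(u)$ be the
speed given to job $j$ at time $u$. For a job $j$ that visits $Q_i$, let
$W_{ji}$ be the set of times at which $j\in Q_i$ and $Q_i$ shares the
processor, and put
\[
\gamma_{ji}=\int_{W_{ji}}\ \sum_{j'\in Q_i:\ j'\preceq j}\frac{\rho_{j'}(u)}{s(u)}\,du .
\]
When $c$ jobs share the processor, their integrands add up to $(c+1)/2$.
Hence $\int c\le2\sum_{j,i}\gamma_{ji}$.

Let $S_{ji}$ be the set of times at which $j$ is being processed and
$2^{i-3}<q_j<2^{i-2}$. By Lemma~\ref{lem:structure}(a), job $j$ is below
$Q_i$ at these times, and $\int_{S_{ji}}\rho_j=2^{i-3}$. Fix
$t\in S_{ji}$. Every job $j'$ counted in $\gamma_{ji}$ has been released
by time $t$, and it is then in $Q_i$ or below. Let $U$ be the total work
that these jobs receive in $Q_i$ after time $t$.

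Apply Lemma~\ref{lem:compare}(i) at time $t$, with $a$ the start of the
current $i$-epoch. By Lemma~\ref{lem:structure}(b), all these jobs belong
to $J$, and $B\le D_i+2^{i+1}m(t)$. The jobs outside $E$ contribute at
most $B$ to $U$, and each job of $E$ contributes at most $2^i$. With
Lemma~\ref{lem:structure}(d), this gives
\[
U\le 2^i\big(2\eta^2n(t)+3m(t)\big).
\]

Now split the times $u\in W_{ji}$ into two parts. If $n(u)\ge\eta^2n(t)$,
then $s(u)\ge s(t)/2$ by~\eqref{eq:eta}. These times contribute at most
$2U/s(t)$ to $\gamma_{ji}$. If $n(u)<\eta^2n(t)$, then the integrand is at
most
\[
n(u)^{1-1/\alpha}\rho_j(u)\le\frac{2\eta^2n(t)}{s(t)}\,\rho_j(u),
\]
again by~\eqref{eq:eta}. These times contribute at most
$2^i\cdot2\eta^2n(t)/s(t)$. Altogether,
\[
\gamma_{ji}\le6\cdot2^i\,\frac{m(t)+\eta^2n(t)}{s(t)} .
\]
Averaging over $t\in S_{ji}$ with weight $\rho_j(t)$ gives
\[
\gamma_{ji}\le48\int_{S_{ji}}(m+\eta^2n)\,\frac{\rho_j}{s}.
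\]
For fixed $j$ the sets $S_{ji}$ are disjoint, and $\sum_j\rho_j=s$.
Summing over $j$ and $i$ proves the lemma.
\end{proof}

To describe the growth of a queue, we regard jobs that enter it together
as entering one after another. Let $k\in\{1,2,4,\dots\}$. An
\emph{$(i,k)$-climb} is a period that starts with an entry raising $K_i$
from at most $k/2$ to more than $k/2$, ends with the first entry from then
on that raises $K_i$ to $k$, and has $K_i>k/2$ in between. It may have
length zero. A climb contains at least $k/2$ entries. Since
$K_i\in(k/2,k]$ throughout, different climbs of the same queue have no
entry or interval of time in common.

A climb is \emph{exposed} if $K_{i+1}<k/(2\eta)$ throughout it. Define
\[
Z=\sum_{\text{exposed }(i,k)\text{-climbs}}2^i\,k^{2-1/\alpha},
\]
where the sum is over all $i$, all $k$, and all such climbs.

\begin{lemma}\label{lem:climbs}
$Z\le\dfrac{384}{\eta}\displaystyle\int(c+\eta^2n)$.
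\end{lemma}

\begin{proof}
Give each unit of work done at time $t$ the price
$\pi(t)=(c(t)+\eta^2n(t))/s(t)$. The total price of all work is
$\int(c+\eta^2n)$. For $0<y\le k$ we claim that
\begin{equation}\label{eq:price}
c(t)\ge y\quad\Longrightarrow\quad\pi(t)\ge\frac{y}{2k^{1/\alpha}} .
\end{equation}
Indeed, if $n(t)\le k/\eta^2$, then $s(t)\le2k^{1/\alpha}$
by~\eqref{eq:eta}. Otherwise
$\pi(t)\ge\eta^2(k/\eta^2)^{1-1/\alpha}\ge k/(2k^{1/\alpha})$.

Fix an exposed $(i,k)$-climb. Throughout it $K_i>k/2>\eta K_{i+1}$, so
$Q_i$ is not small. We assign some work to the climb, in one of two ways.

\medskip\noindent
\emph{Case 1: at least $k/4$ of its entries are promotions.}
Each promoted job received its work between $2^{i-2}$ and $2^{i-1}$ in
$Q_{i-1}$. It was not early then, so it received this work by sharing.
Divide the promoted jobs into two groups, according to whether
$q_j\le3\cdot2^{i-3}$ at the start of the climb. (Unreleased jobs have
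$q_j=0$.) One of the groups has at least $k/8$ jobs.

Suppose that it is the group with $q_j\le3\cdot2^{i-3}$. Each of its jobs
receives its last $2^{i-3}$ units of work in $Q_{i-1}$ during the climb.
As $Q_i$ is not small, Rules 1 and 4 allow $Q_{i-1}$ to run only if it is
not small either. So this work is done with $c>\eta K_i>\eta k/2$.

Suppose that it is the other group. Sharing gives every job of $Q_{i-1}$
the same work, and each job of the group has already received more than
$2^{i-3}$ in this way. Consider the last $2^{i-3}$ units of work per job
that were shared out in $Q_{i-1}$ before the climb. All jobs of the group
were in $Q_{i-1}$ together for all of it. So each of them received
$2^{i-3}$ units with $c\ge k/8\ge\eta k/2$.

Assign this work to the climb. In both situations~\eqref{eq:price} shows
that its price is at least
\[
\frac k8\cdot2^{i-3}\cdot\frac{\eta k}{4k^{1/\alpha}}=\frac{\eta}{256}\,2^ik^{2-1/\alpha}.
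\]
The work taken from job $j$ lies in the range $2^{i-2}\le q_j\le2^{i-1}$,
and $j$ enters $Q_i$ only once. So no work is assigned twice in Case~1.

\medskip\noindent
\emph{Case 2: more than $k/4$ of its entries come from flushes.}
Just before such a flush, $Q_{i-1}$ is small and $K_i<k$, so the flush
moves fewer than $\eta k$ jobs. Hence there are more than $1/(4\eta)$ such
flushes, and at least $1/(8\eta)$ of them are not the first. Each of these
ends an $(i-1)$-epoch that began after the preceding flush, and therefore
lies within the climb. By Rule~3, at least $\eta^22^{i-1}k/2$ work was
done in that epoch by probing $Q_i$, with $c=K_i>k/2$.

Assign this work to the climb. By~\eqref{eq:price}, its price is at least
\[
\frac1{8\eta}\cdot\frac{\eta^22^ik}{4}\cdot\frac{k}{4k^{1/\alpha}}=\frac{\eta}{128}\,2^ik^{2-1/\alpha}.
\]
It is work on $Q_i$ during a climb of $Q_i$, so no work is assigned twice
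in Case~2.

\medskip
Adding the bounds for the two cases gives the factor $(256+128)/\eta$.
\end{proof}

\begin{lemma}\label{lem:waiting}
Let $R=64\sqrt\alpha+16/\eta^2$. Then
$\displaystyle\int n\le R\int m+544\,\frac{\eta^2}{\eps}\,Z$.
\end{lemma}

\begin{proof}
The times with $n(t)\le R\,m(t)$ contribute at most $R\int m$. Fix a time
$t$ with $n=n(t)>R\,m(t)$, and let $E$ be given by
Lemma~\ref{lem:compare}. Queue sizes refer to time $t$. For each nonempty
$Q_i$, let $a_i$ be the start of the current $i$-epoch, and put
\[
N_i=\sum_{l\ge i+3}K_l,
\qquad
\mu_i=2^{-i}\sum_{j\in E:\ r_j\ge a_i}q_j(t).
\]
By Lemma~\ref{lem:structure}(b), job $j$ occurs in $\mu_i$ only if
$2^{i+1}\ge q_j(t)$. Hence $\sum_i\mu_i\le4m(t)$.

We discard three kinds of nonempty queues.
\begin{itemize}
\item Those with $8K_i\le L_i$. They hold at most $n/4$ jobs, since
$\sum_iL_i\le2n$.
\item Those with $K_i+N_i<n/16$. If $Q_h$ is the lowest of them, then
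$N_h<n/16$, and each queue of this kind among $Q_h,Q_{h+1},Q_{h+2}$ has
fewer than $n/16$ jobs. So they hold at most $n/4$ jobs.
\item Those with $\mu_i\ge\eta^2K_i$. They hold at most
$4m(t)/\eta^2\le n/4$ jobs.
\end{itemize}
The surviving queues hold at least $n/4$ jobs.

Let $Q_i$ be a surviving queue, and let $k$ be the power of two with
$k\le K_i<2k$. Consider the last entry that raised the size of $Q_i$ from
at most $k/2$ to more than $k/2$, and let $b\ge a_i$ be its time. This
entry started an $(i,k)$-climb, and $Q_i$ has had more than $k/2$ jobs
ever since. We say that this climb is \emph{active} at time $t$. Since the
surviving queues hold at least $n/4$ jobs,
\begin{equation}\label{eq:active}
n(t)\le8\sum_{(i,k)\text{-climbs active at }t}k .
\end{equation}

An active climb is exposed. Otherwise $L_i$ was at least $k/(2\eta)$ at
some moment of the climb. Lemma~\ref{lem:structure}(c) then gives
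$L_i\ge k/(2\eta)-1\ge16k>8K_i$ at time $t$, so $Q_i$ would have been
discarded.

Next we bound $t-b$. The queues above $Q_{i+2}$ have not changed since
$a_i$. So throughout $[b,t]$ the number of present jobs is at least
\[
k/2+N_i\ge(K_i+N_i)/4\ge n/64\ge\sqrt\alpha\,m(t).
\]
Apply Lemma~\ref{lem:compare}(ii) with $a=a_i$. Using
Lemma~\ref{lem:structure}(b) and (d), and the fact that $Q_i$ survived, we
get
\[
\eps\,w(b,t)\le D_i+2^i\mu_i\le(16+1)\,\eta^22^iK_i\le34\,\eta^22^ik .
\]
The speed on $[b,t]$ is at least $k^{1/\alpha}/2$, and therefore
\[
t-b\le68\,\frac{\eta^2}{\eps}\,2^ik^{1-1/\alpha}.
\]
This bounds the total time for which a given $(i,k)$-climb is active.
Integrating~\eqref{eq:active} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:upper}
The probing algorithm is $O((\alpha/\log\alpha)^{2/3})$-competitive for
flow time plus energy.
\end{theorem}

\begin{proof}
Write $X=\int n$ and $M=\int m$. Then
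\begin{align*}
X&\le RM+544\,\frac{\eta^2}{\eps}\cdot\frac{384}{\eta}\cdot97\,(M+\eta^2X)\\
&\le RM+2^{25}\,\frac{\eta}{\eps}\,(M+\eta^2X)\\
&=RM+\frac{M}{2\eta^2}+\frac X2 .
\end{align*}
The first line combines Lemmas~\ref{lem:waiting}, \ref{lem:climbs}
and~\ref{lem:sharing}, and the last uses $\eta^3=2^{-26}\eps$. As $X$ is
finite, $X\le(2R+\eta^{-2})M$. By~\eqref{eq:m}, the cost is at most
$2X\le8(2R+\eta^{-2})\OPT$. By~\eqref{eq:eps}, this factor is
$O(\sqrt\alpha+\eps^{-2/3})=O((\alpha/\log\alpha)^{2/3})$.
\end{proof}

\section{Application to Weighted Flow Time}
\label{sec:weights}

Suppose now that each job $j$ has a positive integer weight $\omega_j$,
revealed on arrival, and that its flow time is multiplied by $\omega_j$ in
the objective. Real weights that are at least $1$ can be rounded up, at
the loss of a factor of $2$.

\begin{theorem}\label{thm:weighted}
There is a deterministic nonclairvoyant
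$O((\alpha/\log\alpha)^{2/3})$-competitive algorithm for weighted flow
time plus energy.
\end{theorem}

\begin{proof}
Simulate the probing algorithm (or SETF, if $\alpha<32$) on an instance
with $\omega_j$ unweighted copies of job $j$, all released at $r_j$. While
$j$ is unfinished, no copy finishes, and $j$ receives all the work that
the simulation gives to its copies. When $j$ finishes, its copies have
received positive amounts of work that sum to $p_j$. At that moment, fix
the size of each copy to be $1+1/\alpha$ times the work it has received.
This is consistent with the simulation so far. The remaining work on these
copies is only simulated, so the real cost is at most the simulated cost.

The copies of $j$ have total size $(1+1/\alpha)p_j$. Speeding up any
schedule for the weighted instance by the factor $1+1/\alpha$ gives a
schedule in which all copies of $j$ finish no later than $j$ did. Its cost
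is larger by a factor of at most $(1+1/\alpha)^\alpha<e$. The result now
follows from Theorems~\ref{thm:upper} and~\ref{thm:setf}.
\end{proof}

\section{A Matching Lower Bound}
\label{sec:lower}

We return to unweighted jobs. Fix a deterministic nonclairvoyant
algorithm, and let $s$, $w$ and $q_j$ now refer to its schedule. Let
$b\ge2$ be an integer with
\begin{equation}\label{eq:b}
16\,b^3\ln b\le\alpha,
\end{equation}
and put $k=b^2$ and $H=b^3$.

\medskip\noindent
{\bf Description of the Instance:}
The first stage has $b$ consecutive phases, during which no job finishes.
Phase $h$ starts at time $t_h$, where $t_1=0$, with the release of a batch
of $b$ jobs. It ends as soon as one of the following happens:
\begin{itemize}
\item[(A)] some job of this batch has received one unit of work; or
\item[(B)] the earlier batches together have received one unit of work
during this phase.
\end{itemize}
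No job receives more than $b$ work in this stage. So if some phase never
ends, giving all released jobs size $b+1$ makes the cost of the algorithm
infinite. We may therefore assume that phase $b$ ends, at a time $T$. Each
of the $k$ jobs is given the size $p_j=q_j(T)+1/(2k)$, which is consistent
with the run up to time $T$.

The second stage is a \emph{stream}. One job of size $1/(2k)$ is released
at each time $T+i/(2k)$, for $i=0,\dots,2kH-1$. Let $\ALG$ be the cost of
the algorithm on the whole instance. We may assume that it is finite.

\begin{lemma}\label{lem:alg}
$\ALG\ge kH/2$.
\end{lemma}

\begin{proof}
At time $T+\tau$, for $0\le\tau\le H$, the algorithm has at least
$1/2+\tau-w(T,T+\tau)$ work left, and at most $1/(2k)$ on each job. If
$w(T,T+\tau)\le\tau+1/4$ for all such $\tau$, then it has at least $k/2$
unfinished jobs for a time $H$, and we are done.

Otherwise $w(T,T+\tau)>\tau+1/4$ for some $\tau\in(0,H]$. By convexity,
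the energy is then at least $\tau(1+\frac1{4\tau})^\alpha$. This function
decreases for $\tau\le(\alpha-1)/4$, a range that includes $H$
by~\eqref{eq:b}. So the energy is at least
\[
H\Big(1+\frac1{4H}\Big)^\alpha\ge H\,e^{\alpha/(8H)}\ge Hk .
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:opt}
Some schedule for the instance costs at most $8H+\ALG/k$.
\end{lemma}

\begin{proof}
Phase $1$ ends by (A). Let $h^*$ be the last phase that ends by (A), and
let $j^*$ be a job of batch $h^*$ that received one unit in that phase.
Call the other jobs of the first stage \emph{ordinary}.

Our schedule processes the ordinary jobs and the stream in release order,
and processes $j^*$ when nothing else is waiting. Put $\theta=1/(4k)$.
Whenever the schedule has work, its speed is $\max\{1,(1-\theta)s(t)\}$
before $T$, and $1$ after $T$. The algorithm does at most $b+1$ work in
each phase, so $\theta\,w(0,T)\le1/2$. Consequently, if ordinary jobs are
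waiting throughout $[u,v]\subseteq[0,T]$, then our schedule does at least
$w(u,v)-1/2$ work on them in that interval.

\emph{All ordinary jobs finish by time $T$.} Suppose not. Let $t_h$ be the
last phase start at which all ordinary jobs of earlier batches were
finished. Then ordinary jobs are waiting throughout $[t_h,T]$. In this
interval the algorithm spent at least one unit of work on something other
than the ordinary jobs of batches $h,\dots,b$: on $j^*$ if $h\le h^*$, and
on earlier batches during phase $h$ if $h>h^*$. So these ordinary jobs
have total size at most $w(t_h,T)-1+1/2$. Our schedule does at least this
much work on them, a contradiction.

\emph{Each ordinary job has flow time at most $3b$.} Consider batch $h$.
Let $t_g\le t_h$ be the last phase start up to $t_h$ at which all ordinary
jobs of earlier batches were finished. During $[t_h,T]$ the algorithm does
at most $2b$ work on batches $g,\dots,h$, namely at most $b+1$ in phase $h$
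and at most $1$ in each later phase. So these batches have total size at
most $w(t_g,t_h)+2b+1/2$. By time $t_h$ our schedule has done at least
$w(t_g,t_h)-1/2$ work on their ordinary jobs. At most $2b+1\le3b$ work is
left on these jobs, and the speed is at least $1$.

Thus the ordinary jobs have total flow time at most $3bk=3H$. Each stream
job runs as soon as it is released, so the stream has total flow time $H$.
The schedule is busy for a time at most $\sum_jp_j\le b(b+1)+1/2+H\le2H$,
and this also bounds the flow time of $j^*$. Its energy is at most
$2H+(1-\theta)^\alpha\ALG$. Finally, \eqref{eq:b} implies
$\alpha\ge4k\ln k$, so $(1-\theta)^\alpha\le1/k$. Adding these bounds
proves the lemma.
\end{proof}

\begin{theorem}\label{thm:lower}
Every deterministic nonclairvoyant algorithm for flow time plus energy has
competitive ratio $\Omega((\alpha/\log\alpha)^{2/3})$.
\end{theorem}

\begin{proof}
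By Lemmas~\ref{lem:alg} and~\ref{lem:opt}, the optimal cost is at most
$17\,\ALG/k$. So the ratio is at least $b^2/17$. For large $\alpha$, the
largest $b$ that satisfies~\eqref{eq:b} is
$\Theta((\alpha/\log\alpha)^{1/3})$. For bounded $\alpha$ the claim is
trivial.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:upper}, \ref{thm:weighted} and~\ref{thm:lower} show that
the deterministic competitive ratio of nonclairvoyant speed scaling is
$\Theta((\alpha/\log\alpha)^{2/3})$, with or without integer weights.
Theorem~\ref{thm:setf} supplies the analysis of SETF asked for
in~\cite{CELLMP09}. The offline schedule enters our upper bounds only
through~\eqref{eq:m} and Lemma~\ref{lem:compare}, which hold for any job
selection rule.

Our results concern the growth of the ratio in $\alpha$. The constants are
large, and at $\alpha=3$ they do not improve on the ratio $13$ known for
LAPS~\cite{CELLMP11}. Our lower bound uses the fact that the algorithm is
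deterministic, and we have not determined the randomized ratio.

{\small
\begin{thebibliography}{CELLMP11}

\bibitem[AF07]{AF07}
S.~Albers and H.~Fujiwara.
Energy-efficient algorithms for flow time minimization.
\emph{ACM Transactions on Algorithms}, 3(4), 2007.

\bibitem[AWT09]{AWT09}
L.~L.~H. Andrew, A.~Wierman, and A.~Tang.
Optimal speed scaling under arbitrary power functions.
\emph{SIGMETRICS Performance Evaluation Review}, 37(2), 2009.

\bibitem[BCP09]{BCP09}
N.~Bansal, H.-L. Chan, and K.~Pruhs.
Speed scaling with an arbitrary power function.
In \emph{SODA}, 2009.

\bibitem[BELS26]{BELS26}
S.~Bruchhold, F.~Eberle, A.~Lindermayr, and M.~Skutella.
Deterministic nonclairvoyant flow-time scheduling.
arXiv:2612.39076, 2026.

\bibitem[BKP07]{BKP07}
N.~Bansal, T.~Kimbrel, and K.~Pruhs.
Speed scaling to manage energy and temperature.
\emph{Journal of the ACM}, 54(1), 2007.

\bibitem[BL04]{BL04}
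L.~Becchetti and S.~Leonardi.
Nonclairvoyant scheduling to minimize the total flow time on single and
parallel machines.
\emph{Journal of the ACM}, 51(4), 2004.

\bibitem[BPS09]{BPS09}
N.~Bansal, K.~Pruhs, and C.~Stein.
Speed scaling for weighted flow time.
\emph{SIAM Journal on Computing}, 39(4), 2009.

\bibitem[CELLMP09]{CELLMP09}
H.-L. Chan, J.~Edmonds, T.-W. Lam, L.-K. Lee, A.~Marchetti-Spaccamela, and
K.~Pruhs.
Nonclairvoyant speed scaling for flow and energy.
In \emph{STACS}, pages 255--264, 2009. arXiv:0902.1260.

\bibitem[CELLMP11]{CELLMP11}
H.-L. Chan, J.~Edmonds, T.-W. Lam, L.-K. Lee, A.~Marchetti-Spaccamela, and
K.~Pruhs.
Nonclairvoyant speed scaling for flow and energy.
\emph{Algorithmica}, 61(3), 2011.

\bibitem[CLL10]{CLL10}
S.-H. Chan, T.-W. Lam, and L.-K. Lee.
Non-clairvoyant speed scaling for weighted flow time.
In \emph{ESA}, 2010.

\bibitem[DH14]{DH14}
N.~R. Devanur and Z.~Huang.
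Primal dual gives almost optimal energy efficient online algorithms.
In \emph{SODA}, 2014.

\bibitem[EP12]{EP12}
J.~Edmonds and K.~Pruhs.
Scalably scheduling processes with arbitrary speedup curves.
\emph{ACM Transactions on Algorithms}, 8(3), 2012.

\bibitem[HL30]{HL30}
G.~H. Hardy and J.~E. Littlewood.
A maximal theorem with function-theoretic applications.
\emph{Acta Mathematica}, 54:81--116, 1930.

\bibitem[IKMP14]{IKMP14}
S.~Im, J.~Kulkarni, K.~Munagala, and K.~Pruhs.
SelfishMigrate: A scalable algorithm for non-clairvoyantly scheduling
heterogeneous processors.
In \emph{FOCS}, 2014.

\bibitem[KP00]{KP00}
B.~Kalyanasundaram and K.~Pruhs.
Speed is as powerful as clairvoyance.
\emph{Journal of the ACM}, 47(4), 2000.

\bibitem[MPT94]{MPT94}
R.~Motwani, S.~Phillips, and E.~Torng.
Nonclairvoyant scheduling.
\emph{Theoretical Computer Science}, 130(1), 1994.

\bibitem[YDS95]{YDS95}
F.~Yao, A.~Demers, and S.~Shenker.
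A scheduling model for reduced CPU energy.
In \emph{FOCS}, 1995.

\end{thebibliography}
}

\end{document}
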